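# The largest entanglement eigenvalue of ergodic spin chains: a limit law that is neither Tracy–Widom nor Gumbel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest eigenvalue $\lambda_1$ of the half-chain reduced density matrix, of dimension $n=2^{L/2}$, is studied for random-field XXZ chains. The Wishart ensemble predicts $n\lambda_1\to4$ with Tracy–Widom fluctuations, whereas data on short chains suggest a Gumbel law. We find the thermodynamic limit when ergodicity is enforced by a GOE perturbation whose norm vanishes as a small power of $1/L$. Every eigenstate lying $z$ standard deviations from the band centre then satisfies $n\lambda_1=\Lambda(z)+o(1)$, with an explicit function $\Lambda$ that is independent of the couplings. For $|z|\le2$ it equals $8e^{z^2/4}$ if $S_z$ is conserved and $4\sqrt2\,e^{z^2/4}$ otherwise. The distribution over the middle third of the spectrum follows in closed form. No shift and scaling turns it into the Tracy–Widom law or a generalized extreme-value law. On average, $\Lambda$ remains a lower bound for exponentially small perturbations. A weaker bound holds for the unperturbed chains and forces any limit law over the whole spectrum to have infinite mean.

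## I. Introduction

Eigenstates in the ergodic phase of a many-body system are often modelled by uniformly random vectors. This gives the Page entropy [1], the Marchenko–Pastur density for the entanglement spectrum, and the Tracy–Widom law for its largest member [2]. Local Hamiltonians show departures from this picture among the largest entanglement eigenvalues [3].

Pal and Lakshminarayan [4] computed $\lambda_1$ in two disordered XXZ chains of 12 and 14 spins, pooling the middle third of the spectrum over many samples. Their data disagree with the Tracy–Widom law and fit a generalized extreme-value (GEV) law close to Gumbel's. They took this as a sign of weak correlations in the entanglement spectrum. GEV fits have also been reported in the localized phase [5] and in the quantum sun model [6]. In kicked chains the departure from Tracy–Widom appears to shrink with size [7]. These studies are numerical and leave the limit $L\to\infty$ open.

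More is known about entropies. Huang proved that locality keeps the eigenstate entanglement entropy below its maximum by a constant [8]. Quantitative predictions come from treating the energy as an additive charge in an otherwise random state [8–10]. For an exactly additive charge, the entanglement spectrum is a mixture of Marchenko–Pastur laws [11]. Our function $\Lambda$ is the edge that this picture suggests. We know of no earlier theorem that locates this edge for eigenvectors of an interacting chain, with or without a perturbation.

We follow Deutsch [12] in adding a small random matrix to the Hamiltonian, and we make no ansatz for the eigenvectors. Theorem 1 gives the limit of $n\lambda_1$ for each eigenstate, and hence the limit of the pooled statistic of Ref. [4]. Its spread comes from the energy dependence of the edge, and the entanglement spectrum itself remains rigid. Theorem 2 excludes the Wishart prediction at every energy for perturbations as small as $L^6 2^{-L/4}$. Theorem 3 is a weaker statement that needs no perturbation. We do not prove the exact law for the unperturbed chain.

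## II. Preliminaries: entanglement and the norm of Gaussian matrices

### A. The Wishart and classical extreme-value laws

Divide a chain of even length $L$ into halves $A$ and $B$. A real vector $\psi$ has an $n\times n$ coefficient matrix $X_\psi$. When $|\psi|=1$, the entanglement eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are the squared singular values of $X_\psi$. For a uniformly random $\psi$, the variable $2^{-4/3}n^{2/3}(n\lambda_1-4)$ tends to the Tracy–Widom law [2].

The Tracy–Widom law is supported on the whole line, and each GEV law on the line or a half-line. We also use the convergence-of-types theorem: two nondegenerate limits obtained from one sequence by different shifts and scalings are affine images of each other.

Below, $C$ and $c$ denote positive constants independent of $L$, and $\varphi$ is the standard normal density.

### B. The largest singular value of a correlated Gaussian matrix

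Let $g$ be a centred Gaussian vector in $\mathbb R^n\otimes\mathbb R^n$ with covariance $\Sigma$. Put $X=X_g$ and

$$
\hat X=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},\qquad
\mathcal E=\inf_{Y>0}\lambda_{\max}\big(Y^{-1}+\mathbb E[\hat XY\hat X]\big).\tag{1}
$$

Let $\sigma^2=\|\mathbb E\hat X^2\|$ and $\nu^2=2\|\Sigma\|$. The two-sided form of intrinsic freeness [13, Corollary 2.3], combined with Lehner's formula [14], gives

$$
\mathbb P\Big(\big|\|X\|-\mathcal E\big|>C\sqrt{\sigma\nu}\,\big[(\log 2n)^{3/4}+t\big]\Big)\le e^{-t^2}.\tag{2}
$$

**Lemma 1.** Let $P_A,P_B$ be real orthogonal projectors of ranks $d_A,d_B\geq1$, and let $w=\mathrm{Tr}[\Sigma(P_A\otimes P_B)]$. Each of the following holds with probability at least $1-e^{-L^2}$:

$$
\|X\|\le(1+C/L)\,\mathcal E+CL^3\|\Sigma\|^{1/2},\tag{3}
$$

$$
\|P_AXP_B\|\ge(1-C/L)\sqrt w\,\big(d_A^{-1/2}+d_B^{-1/2}\big)-CL^3\|\Sigma\|^{1/2}.\tag{4}
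$$

*Proof.* If $Y^{-1}+\mathbb E[\hat XY\hat X]\le\lambda$, then $Y\ge1/\lambda$, and so $\mathbb E\hat X^2\le\lambda^2$. Thus $\sigma\le\mathcal E$. With $t=L$, the error in (2) is therefore at most $C(\mathcal E/L+L^3\nu)$, which gives (3).

For (4), replace $X$ by $P_AXP_B$. This does not increase $\|\Sigma\|$. Let $R=\mathbb E\hat X^2$. For every $Y>0$, in the Frobenius norm,

$$
\mathrm{Tr}\,R\big(Y^{-1}+\mathbb E[\hat XY\hat X]\big)
=\mathbb E\|Y^{-1/2}\hat X\|_F^2+\mathbb E\|Y^{1/2}\hat XR^{1/2}\|_F^2\ge2\,\mathrm{Tr}R^{3/2}.
$$

Hence $\mathcal E\ge2\,\mathrm{Tr}R^{3/2}/\mathrm{Tr}R$. The two diagonal blocks of $R$ each have trace $w$, and their ranks are at most $d_A$ and $d_B$. Convexity gives $\mathrm{Tr}R^{3/2}\ge w^{3/2}(d_A^{-1/2}+d_B^{-1/2})$. Now apply (2). ∎

## III. Limit laws in two spin models

*Model.* We take the Hamiltonian of Ref. [4] with open ends,

$$
H=\frac12\sum_{i=1}^{L-1}\big(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y+\Delta\sigma_i^z\sigma_{i+1}^z\big)+\sum_{i=1}^L\big(h_i\sigma_i^z+\Gamma\sigma_i^x\big).
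$$

The fields $h_1,h_2,\dots$ are independent and uniform on $[-W,W]$. The parameters $W>0$, $\Delta$ and $\Gamma$ are fixed. There are two cases, and we attach a constant $\kappa$ to each.

- $H_1$ has $\Gamma=0$ and is restricted to the sector $S:=\frac12\sum_i\sigma_i^z=0$, of dimension $N=\binom L{L/2}$. Here $\kappa=2$.
- $H_2$ has $\Gamma\ne0$ and acts on the full space, of dimension $N=2^L$. Here $\kappa=\sqrt2$.

In both cases $N\ge n^2/\sqrt{2L}$. Let $G$ be an independent GOE matrix on this $N$-dimensional space, with variance $1/N$ off the diagonal and $2/N$ on it. We have $\|G\|\le3$ outside an event of probability $O(e^{-cN})$, which we discard. Let $(E_j,\psi_j)$ be the eigenpairs of $H+\delta G$, and put

$$
s^2=\frac L2\Big(\frac{2+\Delta^2}4+\frac{W^2}3+\Gamma^2\Big),\qquad z_j=\frac{E_j}{\sqrt2\,s}.
$$

The $z_j$ are asymptotically distributed as a standard normal variable (Sec. IV B). Define

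$$
\Lambda(z)=4\kappa\,e^{z^2/4}\max_{y\in\mathbb R}\,e^{-y^2}\cosh^2(zy/2).\tag{5}
$$

Since $\cosh^2x\le e^{x^2}$, we have $\Lambda(z)=4\kappa e^{z^2/4}$ for $|z|\le2$.

### A. Distribution of the maximum

**Theorem 1.** Fix $\epsilon>0$, $Z>0$ and an integer $k\ge1$, and let $L^{-1/4+\epsilon}\le\delta\le1$. Almost surely,

$$
\max_{j:\,|z_j|\le Z}\big|n\lambda_k(\psi_j)-\Lambda(z_j)\big|\longrightarrow0.\tag{6}
$$

Moreover, for each 1-Lipschitz function $\vartheta$ there is a function $m_L$, independent of $G$, such that almost surely for large $L$

$$
\max_{j:\,|z_j|\le Z}\Big|\sum_{i=1}^n\vartheta\big(\sqrt{n\lambda_i(\psi_j)}\big)-m_L(a_j)\Big|\le L^3,
\qquad a_j=\frac{E_j+\langle\psi_j,H\psi_j\rangle}2.\tag{7}
$$

The middle third of the spectrum corresponds to $|z|\le z_0\approx0.4307$. Since $z$ is asymptotically normal, (6) gives the law of the pooled maximum.

**Corollary.** For $\delta$ as in Theorem 1, and an eigenstate drawn uniformly from the middle third,

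$$
\lim_{L\to\infty}\mathbb P(n\lambda_1\le x)=3\,\mathrm{erf}\sqrt{2\ln\frac{x}{4\kappa}},\qquad4\kappa\le x\le4\kappa e^{z_0^2/4}.\tag{8}
$$

The support is approximately $[8,8.38]$ for $H_1$ and $[5.66,5.93]$ for $H_2$. It is compact, so by convergence of types no shift and scaling can produce the Tracy–Widom law or any GEV law.

Because (6) covers every eigenstate, filtering by entropy or participation ratio cannot restore the value 4. Nor does the discrepancy indicate independent eigenvalues. A sum of $n$ independent terms would fluctuate by order $\sqrt n$, whereas (7) allows only order $(\log n)^3$.

The locations fitted in Ref. [4] correspond to $n\lambda_1\approx6.8$ for $H_1$ and $4.4$ for $H_2$. Both lie between 4 and our limits. Our error bounds are not informative at those sizes.

### B. Exponentially weak and vanishing perturbations

Choose $j$ uniformly from $\{1,\dots,N\}$. Let $(z,\zeta)$ be any subsequential limit in law of $(z_j,n\lambda_1(\psi_j))$ on $\mathbb R\times[0,\infty]$. The Wishart prediction is $\zeta=4$.

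**Theorem 2.** If $L^6\,2^{-L/4}\le\delta\le1$, then $\mathbb E[\zeta\mid z]\ge\Lambda(z)$ almost surely.

As $\Lambda\ge4\sqrt2$, the Wishart prediction fails in every interval of $z$. Theorem 1 shows that the bound is attained.

**Theorem 3.** If $0\le\delta\le1$, then $\mathbb E[\zeta\mid z]\ge\kappa e^{z^2/2}$ almost surely.

For the unperturbed chains, this excludes the Wishart prediction when $|z|>\sqrt{2\ln(4/\kappa)}$. The threshold is about $1.18$ for $H_1$ and $1.44$ for $H_2$. The theorem also gives $\mathbb E\zeta=\infty$. Hence, when the whole spectrum is pooled, either $n\lambda_1$ is not tight, or no shift and scaling yields a nondegenerate law of finite mean, such as Tracy–Widom or Gumbel.

## IV. Derivation of the limit law

We first reduce statements about eigenvectors to statements about Gaussian vectors. We then compute the partial traces of their covariance and apply Lemma 1.

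### A. Gaussian description of the eigenvectors

Deutsch [12] argued that the eigenvectors of $H+\delta G$ have a Lorentzian profile. Benigni [15] proved Gaussian behaviour of their projections under regularity conditions on $H$. Fyodorov, Shcherbina and Shcherbina [16] used the Kac–Rice formula to study the eigenvectors of the complex Rosenzweig–Porter model. We also start from that formula, but we need a bound for the whole vector that assumes nothing about $H$.

For $a\in\mathbb R$, let

$$
\Sigma_a=\frac{\delta^2}N\big[(H-a)^2+\gamma(a)^2\big]^{-1},\tag{9}
$$

where $\gamma(a)\in[0,\delta]$ is the least value for which $\mathrm{Tr}\,\Sigma_a\le1$. This is Biane's width function [17]. If $\gamma(a)>0$, the trace equals one. Let $g_a$ be a centred Gaussian vector with covariance $\Sigma_a$.

**Lemma 2.** Let $H$ be any real symmetric $N\times N$ matrix, and let $F(\psi,a)\ge0$ be measurable and even in $\psi$. With $a_j$ as in (7) and an absolute constant $C$,

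$$
\mathbb E\sum_jF(\psi_j,a_j)\le\frac{CN^3}\delta\int\mathbb E\Big[F\Big(\frac{g_a}{|g_a|},a\Big)\mathbf 1_{\{1-1/N\le|g_a|\le1\}}\Big]da.\tag{10}
$$

*Proof.* Measure energies in units of $\delta/\sqrt N$, so that the perturbation $G_0$ has off-diagonal variance one. For a unit vector $\psi$, the vector $G_0\psi$ has covariance $1+\psi\psi^T$. It is independent of the compression $G_0'$ of $G_0$ to $\psi^\perp$. Let $H'$ be the compression of $H$, and let $m=\langle\psi,H\psi\rangle$.

Apply the Kac–Rice formula [18] to the map $(\psi,E)\mapsto(H+G_0-E)\psi$. The intensity of eigenpairs on $S^{N-1}\times\mathbb R$, with each sign of $\psi$ weighted by $1/2$, is

$$
\mathcal I=\frac{\mathbb E|\det(H'+G_0'-E)|}{2^{3/2}(2\pi)^{N/2}}\exp\Big[-\frac{|(H-E)\psi|^2}2+\frac{(m-E)^2}4\Big].\tag{11}
$$

Let $b_i$ be the eigenvalues of $H'$. The GOE–GSE duality with an external field [19, Proposition 1] reads, in our normalization,

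$$
\mathbb E\det(H'+G_0'-E)^2=\frac1{24\pi}\int_{\mathbb R^2}(y_1-y_2)^4\prod_{r=1}^2\Big[e^{-y_r^2/2}\prod_i(b_i-E+\mathrm iy_r)\Big]dy.
$$

Set $a=(m+E)/2$ and $u=a-E$, and shift both contours by $\mathrm iu$. The right side is then at most

$$
Ce^{u^2}\int(y_1-y_2)^4D(y_1)D(y_2)\,dy,\qquad D(y)^2=e^{-y^2}\det\big[(H'-a)^2+y^2\big].
$$

Write $\gamma=\gamma(a)$, $x=y^2-\gamma^2$ and $T=(H-a)^2+\gamma^2=\Sigma_a^{-1}$. Let $T'$ be the compression of $T$ to $\psi^\perp$. Then $(H'-a)^2+y^2\le T'+x$, and $\det T'=\langle\psi,T^{-1}\psi\rangle\det T\le\det T$. Therefore

$$
D(y)^2\le e^{-\gamma^2}\det T\cdot e^{-x}\det(1+xT'^{-1}).
$$

Interlacing gives $\mathrm{Tr}\,T'^{-1}\le1$, and also $\mathrm{Tr}\,T'^{-1}\ge1-\gamma^{-2}$ when $\gamma>0$. Since $x\ge-\gamma^2$,

$$
e^{-x}\det(1+xT'^{-1})\le\exp\big[x(\mathrm{Tr}\,T'^{-1}-1)\big]\le e.
$$

For $|y|\ge2\sqrt N$ we have $x\ge3y^2/4\ge3N$, because $\gamma^2\le N$. The arithmetic–geometric mean inequality then improves the last bound to $e^{-x}(1+x/N)^N\le e^{-3y^2/8}$. Integrating, and using Cauchy–Schwarz,

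$$
\mathbb E|\det(H'+G_0'-E)|\le CN^{3/2}e^{(u^2-\gamma^2)/2}\sqrt{\det T}.
$$

Now $m-E=2u$ and $|(H-E)\psi|^2=|(H-a)\psi|^2+3u^2$. The terms in $u^2$ cancel in (11), leaving

$$
\mathcal I\le CN^{3/2}(2\pi)^{-N/2}\sqrt{\det T}\,e^{-\langle\psi,T\psi\rangle/2}.
$$

This is $CN^{3/2}$ times the density of $g_a$ at $\psi$. The density is at least as large at $r\psi$ for $0<r\le1$, and $\int_{1-1/N}^1r^{N-1}dr\ge1/(2N)$. At fixed $\psi$ we have $dE=2\,da$. Restoring the energy unit gives (10). ∎

We use the lemma as follows. Let $2^{-L}\le\delta\le1$, so that $|a_j-E_j|\le2$ and $|a_j|\le CL$. Suppose that an even property of $g_a$ fails with probability $O(e^{-L^2})$, uniformly for $a$ in some interval. Then, outside an event of probability $e^{-L^2/2}$, every $\psi_j$ with $a_j$ in that interval has the property after multiplication by some factor in $[1-1/N,1]$. This factor is negligible in all our estimates.

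### B. Sharing of energy between the two halves

Write $H=H_A+H_B+V$, where $V$ is the central bond, and write $S=S_A+S_B$. Put $q^2=L/8$, $x_A=H_A/s$ and $y_A=S_A/q$, and similarly for $B$. The symbols $\mathrm{tr}$ and $\mathrm{tr}_B$ denote normalized traces on the full spin space, and $\|O\|_2^2=\mathrm{tr}\,O^\dagger O$. Let $\Pi$ be the projector onto $S=0$, and let $f_\gamma(x)=\gamma/[\pi(x^2+\gamma^2)]$.

We write the formulas for $H_1$. For $H_2$, omit $q$, $\Pi$, and all factors and conditions involving $y_A$, $y_B$ or the angle $\theta$ below.

**Lemma 3.** Fix $0<\epsilon<1$. For almost every sequence of fields, the law of $(x_A,y_A)$ under $\mathrm{tr}_A$ tends to the standard normal law. Furthermore, for every continuous $u$ with a finite limit as $|x|\to\infty$,

$$
sq\,\mathrm{tr}_B\big[f_\gamma(H-a)\,\Pi\,u(x_B)\big]=\varphi(y_A)\,\varphi(\alpha-x_A)\,u(\alpha-x_A)+o(1),\tag{12}
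$$

where $\alpha=a/s$. The error is in operator norm and is uniform in $a\in\mathbb R$ and $L^{-1+\epsilon}\le\gamma\le1$. The same holds with $A$ and $B$ exchanged.

*Proof.* For $u(x)=e^{\mathrm i\omega x}$, with $\omega$ in a bounded set, the left side equals

$$
\frac{sq}{4\pi^2}\int_{\mathbb R}dt\int_{-\pi}^\pi d\theta\;e^{-\gamma|t|-\mathrm ita}\,\mathrm{tr}_BU,
\qquad U=e^{\mathrm itH}e^{\mathrm i\theta S}e^{\mathrm i\omega H_B/s}.\tag{13}
$$

The region $|t|>L^{1-\epsilon/2}$ contributes $O(L^{-\infty})$, meaning less than any power of $1/L$. Put $t'=t+\omega/s$, $\eta=1/40$ and $t_0=L^{-1/2+\eta}$. Call the region $|t|\le t_0$, $|\theta|\le C_0t_0$ central, where $C_0$ is a large constant.

*Step 1: the central region.* Dropping $V$ gives

$$
\mathrm{tr}_BU=e^{\mathrm itH_A+\mathrm i\theta S_A}\,\mathrm{tr}_B\,e^{\mathrm it'H_B+\mathrm i\theta S_B}+O(t_0).
$$

As in Ref. [20], cut $B$ into blocks of about $L^{1/3}$ sites. The sum of the deleted bonds has 2-norm $O(L^{1/3})$. By Duhamel's formula the scalar trace changes by $O(L^{\eta-1/6})$.

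The trace now factorizes as $\prod_b\mathrm{tr}\,e^{\mathrm iK_b}$, with traceless $K_b$ of norm $O(L^{\eta-1/6})$. Each factor obeys

$$
\log\mathrm{tr}\,e^{\mathrm iK_b}=-\tfrac12\,\mathrm{tr}K_b^2\,\big(1+O(\|K_b\|)\big).
$$

By Hoeffding's inequality, $\sum_Bh_i$ and $\sum_B(h_i^2-W^2/3)$ are almost surely $O(L^{2/3})$. Thus $\sum_b\mathrm{tr}K_b^2=s^2t'^2+q^2\theta^2+O(L^{2\eta-1/3})$, and

$$
\mathrm{tr}_B\,e^{\mathrm it'H_B+\mathrm i\theta S_B}=e^{-[(st+\omega)^2+q^2\theta^2]/2}+O(L^{3\eta-1/6}).
$$

This proves the normal limit, for either half. The central region has area $O(L^{2\eta})$ in the variables $(st,q\theta)$, and $5\eta<1/6$. Its contribution to (13) is therefore the right side of (12).

*Step 2: factorization outside the central region.* We show that $\mathbb E\|\mathrm{tr}_BU\|^2=O(L^{-\infty})$ there, uniformly for $|t|\le L^{1-\epsilon/2}$.

Let $\eta'=\min(\eta/2,\epsilon/4)$ and $\ell=\lceil L^{\eta'}(1+|t|)\rceil$. Place at least $cL/\ell$ disjoint intervals $J$ of $5\ell$ sites in $B$. In each, let $I$ be the central $3\ell$ sites and $I_0$ the central $\ell$ sites. Let $H_J$ and $S_J$ contain the terms inside $J$, and put

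$$
U_J=e^{\mathrm it'H_J}e^{\mathrm i\theta S_J},\qquad d(O)=\|O-\mathrm{tr}_IO\|_2.
$$

Thus $d(O)$ is the distance of $O$ from the operators that act trivially on $I$.

We use the Lieb–Robinson bound [21] in the following form. Evolve an operator of norm one for time $\tau$ under bounded, possibly time-dependent, nearest-neighbour terms. Deleting terms at distance at least $\ell$ from its support changes the result by at most $L^Ce^{C|\tau|-\ell}$. For our times this is $O(L^{-\infty})$.

Pair each spin of $B$ with an ancilla in a Bell state. Let $\Phi$ be the product of these states, and let $P_I$ project onto the Bell states in $I$. Since $|\Phi\rangle\langle\Phi|\le\prod P_I$,

$$
\|\mathrm{tr}_BU\|^2\le\sup_{|\chi|=1}\Big\langle\chi\otimes\Phi,\ \prod U^\dagger P_IU\ \chi\otimes\Phi\Big\rangle,
$$

where $\chi$ is a state of $A$. By the Lieb–Robinson bound we may replace each $U^\dagger P_IU$ by $U_J^\dagger P_IU_J$. These operators have disjoint supports, and their expectations in $\Phi$ are $\|\mathrm{tr}_IU_J\|_2^2$. Hence

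$$
\|\mathrm{tr}_BU\|^2\le\prod_J\big(1-d(U_J)^2\big)+O(L^{-\infty}).\tag{14}
$$

The factors are independent. It suffices to show that $(L/\ell)\,\mathbb E\,d(U_J)^2\ge L^c$.

*Step 3: the lower bound on $d$.* Suppose first that $|t|\le t_0$ and $|\theta|>C_0t_0$. Deleting the terms of $H_J$ that touch one site of $I$ changes $U_J$ by $O(t_0)$. The resulting unitary acts on that site as $e^{\mathrm i\theta\sigma^z/2}$. So $d(U_J)\ge|\sin(\theta/2)|-Ct_0\ge t_0$ for large $C_0$, and $Lt_0^2/\ell\ge cL^\eta$.

Now suppose that $|t|>t_0$. Multiply the fields in $I_0$ by $1-\beta$, and call the new unitary $U_J'$. Put $K=\sum_{I_0}h_i\sigma_i^z$ and $K(\tau)=e^{\mathrm i\tau H_J}Ke^{-\mathrm i\tau H_J}$. Two applications of Duhamel's formula, followed by Hölder's inequality, give

$$
\Omega:=U_J'U_J^\dagger=1-\mathrm i\beta\int_0^{t'}K(\tau)\,d\tau+\mathcal R,
\qquad\|\mathcal R\|_2\le\beta^2t'^2(\mathrm{tr}K^4)^{1/2}\le C\beta^2t^2\ell.
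$$

The operator $\tilde H=H_J-\mathrm{tr}_IH_J$ is orthogonal to all operators that act trivially on $I$, and $\|\tilde H\|_2\le C\sqrt\ell$. Up to $O(L^{-\infty})$, the operator $K(\tau)$ is traceless and supported in $I$. Conservation of $H_J$ therefore gives

$$
\mathrm{tr}[\tilde HK(\tau)]=\mathrm{tr}[H_JK]-\mathrm{tr}[H_J\,\mathrm{tr}_IK(\tau)]=\sum_{I_0}h_i^2+O(L^{-\infty}).
$$

With probability at least $1/2$, this sum exceeds $W^2\ell/4$. On that event, writing $x=\beta|t|\sqrt\ell$,

$$
d(U_J)+d(U_J')\ge d(\Omega)\ge\frac{|\mathrm{tr}\,\tilde H\Omega|}{\|\tilde H\|_2}\ge cx-Cx^2.
$$

Choose $\beta=c_1\min\big(1/\ell,\,1/(|t|\sqrt\ell)\big)$ with $c_1$ small. The law of the rescaled fields has density at most $(1-\beta)^{-\ell}\le2$ with respect to the original law. So $\mathbb E\,d(U_J')^2\le2\,\mathbb E\,d(U_J)^2$, and

$$
\frac L\ell\,\mathbb E\,d(U_J)^2\ge c\min\Big(\frac L\ell,\frac{Lt^2}{\ell^2}\Big)\ge c\min\big(L^{\epsilon/4},L^\eta\big).
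$$

*Step 4: conclusion.* By Markov's inequality and Borel–Cantelli, the noncentral part of (13) vanishes almost surely. This holds at $\omega=0$, and after integration over any bounded range of $\omega$. The bound does not involve $a$ or $\gamma$. Thus (12) holds for constants and for functions with smooth, compactly supported Fourier transform. The left side is a positive map of $u$ that is bounded at $u=1$, so uniform approximation completes the proof. ∎

Lemma 3 has the following consequence in the maximally mixed state $\Pi/N$:

$$
(x_A,x_B,y_A)\ \text{tends to independent centred normals of variances }1,\ 1,\ \tfrac12.\tag{15}
$$

To see this, multiply (12) by $F(x_A,y_A)$, where $F,u\ge0$ are continuous and compactly supported. Take $\mathrm{tr}_A$ and integrate $\alpha$ over a large interval. Since $\int f_\gamma\,da\le1$ and $q\,\mathrm{tr}\,\Pi\to1/(2\sqrt\pi)$, every vague limit of the joint law dominates the density $2\sqrt\pi\,\varphi(x)\varphi(x')\varphi(y)^2$. This density has mass one, which proves (15).

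Also $\|V+\delta G\|=O(1)$. For smooth, compactly supported $\vartheta$, Fourier inversion then gives

$$
\Big\|\vartheta\Big(\frac{H+\delta G}{\sqrt2\,s}\Big)-\vartheta\Big(\frac{x_A+x_B}{\sqrt2}\Big)\Big\|\to0.\tag{16}
$$

In particular, the empirical law of the $z_j$ tends to the standard normal law.

### C. Proof of Theorem 1

Fix fields for which Lemma 3 holds. By Lemma 2, it suffices to prove the claims for $g_a$, with failure probability $O(e^{-L^2})$, uniformly for $|a|\le\sqrt2s(Z+1)$. By compactness we may take $a/s\to\alpha=\sqrt2z$.

Taking the trace of (12) gives

$$
\frac{\delta^2}N\mathrm{Tr}\frac{\Pi}{(H-a)^2+\gamma^2}=\frac{\pi\delta^2}{\gamma s}\Big(\frac{e^{-z^2/2}}{2\sqrt\pi}+o(1)\Big).
$$

At $\gamma=L^{-1+\epsilon}$ this is at least $cL^\epsilon$. Hence $L^{-1+\epsilon}\le\gamma(a)\le1$ and $\|\Sigma_a\|\le CL^{5/2}/n^2$. The additive errors in Lemma 1 are thus $o(n^{-1/2})$. Normalizing (12) gives

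$$
n\,\mathbb E\big[Xu(x_B)X^T\big]=n\,\mathrm{Tr}_B[\Sigma_au(x_B)]=e^{-y_A^2/2}\,p(\alpha-x_A)\,u(\alpha-x_A)+o(1),\tag{17}
$$

where $X=X_{g_a}$ and $p(x)=\kappa e^{(z^2-x^2)/2}$. The substitution $x=z/\sqrt2+\sqrt2y$ shows that

$$
\Lambda(z)=\max_x\big(\sqrt{p(x)}+\sqrt{p(\alpha-x)}\big)^2.\tag{18}
$$

*Upper bound.* Fix $\tau>0$ and let $u=(p+\tau)^{-1/2}$. In (1), take $Y=\sqrt n\,\mathrm{diag}(u(x_A),u(x_B))$. By (17), the first block of $\sqrt n\,(Y^{-1}+\mathbb E[\hat XY\hat X])$ is at most

$$
\sqrt{p(x_A)+\tau}+\sqrt{p(\alpha-x_A)}+o(1)\le\sqrt{\Lambda(z)}+\sqrt\tau+o(1).
$$

The second block obeys the same bound, and the off-diagonal blocks vanish. Since $\tau$ is arbitrary, (3) gives $n\|X\|^2\le\Lambda(z)+o(1)$.

*Lower bound.* A box $\mathcal B$ consists of two intervals $J_A,J_B$ with rational endpoints and a rational $b>0$. Let $P_A$ be the projector onto $\{x_A\in J_A,\ |y_A|\le b\}$, and define $P_B$ likewise. By Lemma 3,

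$$
\frac{d_A}n\to\mu_A:=\int_{J_A}\varphi\,\int_{-b}^b\varphi,
$$

and similarly for $B$. On the sector we have $y_B=-y_A$. Bounding the indicator of $J_B$ above and below by continuous functions in (17), we find

$$
\mathrm{Tr}[\Sigma_a(P_A\otimes P_B)]\to\pi_{\mathcal B}(z):=\int_{J_A\cap(\alpha-J_B)}\varphi(x)\,p(\alpha-x)\,dx\int_{-b}^b\varphi(y)e^{-y^2/2}dy.
$$

Put $c_{\mathcal B}=(\mu_A^{-1/2}+\mu_B^{-1/2})^2$. Let $J_B$ approach $\alpha-J_A$, then shrink $J_A$ to a point $x$ and $b$ to zero. In this limit

$$
c_{\mathcal B}\,\pi_{\mathcal B}(z)\to\big(\sqrt{p(x)}+\sqrt{p(\alpha-x)}\big)^2,
\qquad\frac{\pi_{\mathcal B}(z)}{\mu_A}\to p(\alpha-x).\tag{19}
$$

Together with (4) and (18), this proves (6) for $k=1$.

For general $k$, take $k$ nearly optimal boxes with disjoint intervals on each side. By Ky Fan's inequality, the sum of the $k$ largest singular values of $X$ is at least the sum of the $k$ norms $\|P_AXP_B\|$. The upper bound on $\|X\|$ then forces all $k$ singular values to the same limit.

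*Rigidity.* By the Hoffman–Wielandt inequality, the sum of $\vartheta$ over the singular values of $\sqrt n\,X_g$ is $n$-Lipschitz in $g$. Let $m_L(a)$ be its mean at $g=g_a$. Since $n\|\Sigma_a\|^{1/2}\le CL^{5/4}$, Gaussian concentration bounds the probability of a deviation $L^3/2$ by $2e^{-cL^{7/2}}$. Lemma 2 gives (7). ∎

## V. Extreme values for weaker perturbations

For smaller $\delta$, the width $\gamma(a)$ may fall outside the range of Lemma 3. Completeness of the eigenbasis takes its place.

### A. A sum rule and the proof of Theorem 3

Fix a box. Put $Q=P_A\otimes P_B$ and $w_j=|Q\psi_j|^2$. Pass to a subsequence along which $(z_j,n\lambda_1(\psi_j),w_j)$ converges in law to $(z,\zeta,w)$. Completeness gives

$$
\frac1N\sum_j\vartheta(z_j)\,w_j=\frac1N\mathrm{Tr}\Big[\vartheta\Big(\frac{H+\delta G}{\sqrt2\,s}\Big)Q\,\Pi\Big].
$$

Under the limit law (15), $\pi_{\mathcal B}(z)$ is the conditional probability of the box given $x_A+x_B=\sqrt2z$. Equations (15) and (16) therefore imply

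$$
\mathbb E[w\mid z]=\pi_{\mathcal B}(z).\tag{20}
$$

Any state satisfies $w_j\le\langle\psi_j,P_A\psi_j\rangle\le d_A\lambda_1(\psi_j)$. Hence $\mathbb E[\zeta\mid z]\ge\pi_{\mathcal B}(z)/\mu_A$, simultaneously for the countably many boxes. The second limit in (19), taken at $x=\alpha$, proves Theorem 3. ∎

This comparison of weights with dimensions is related to Huang's entropy argument [8].

The proof is unchanged if $A$ is shortened by a fixed number $m$ of sites and $n$ is replaced by $n_A=2^{L/2-m}$. The Wishart value of $n_A\lambda_1$ is then $(1+2^{-m})^2$. This is less than $\kappa$ for $m\ge2$ in $H_1$ and for $m\ge3$ in $H_2$. For these cuts, the unperturbed chains violate the Wishart prediction in every interval of $z$.

### B. Proof of Theorem 2

We first remove the few levels on which $\Sigma_a$ could be large. Put $r=\delta^2/(5L^2)$. Call an eigenvalue of $H$ crowded if at least $Nr/L^2$ eigenvalues lie within distance $r$ of it. Let $P$ be the spectral projector onto the crowded eigenvalues.

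Cover the spectrum by $O(L/r)$ intervals of length $r$. An interval that contains an uncrowded eigenvalue holds fewer than $Nr/L^2$ eigenvalues. Thus

$$
\frac1N\sum_j|(1-P)\psi_j|^2=\frac{\mathrm{Tr}(1-P)}N=O(1/L).\tag{21}
$$

If a crowded eigenvalue lies within $r$ of $a$, then

$$
1\ge\mathrm{Tr}\,\Sigma_a\ge\frac{5r^2}{4r^2+\gamma(a)^2},
$$

so $\gamma(a)\ge r$. For every $a$, it follows that

$$
\|P\Sigma_a\|\le\frac{\delta^2}{Nr^2}=\frac{25L^4}{N\delta^2},
\qquad nL^6\|P\Sigma_a\|\le CL^{-3/2}.
$$

The vectors $Pg_a$ and $(1-P)g_a$ are independent centred Gaussians. By Anderson's inequality [22], adding the second cannot increase the probability of a symmetric convex set. In particular,

$$
\mathbb P(\|X_{g_a}\|\le t)\le\mathbb P(\|X_{Pg_a}\|\le t).
$$

Apply (4) to $Pg_a$, and Gaussian concentration to $|QPg_a|$. Outside an event of probability $2e^{-L^2}$, uniformly in $a$,

$$
n\|X_{g_a}\|^2\ge c_{\mathcal B}\,\mathrm{Tr}[QP\Sigma_a]-o(1)\ge c_{\mathcal B}\,|QPg_a|^2-o(1).
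$$

Lemma 2 transfers the outer inequality to all eigenvectors. By (21), we may replace $|QP\psi_j|^2$ by $w_j$ in the limit law. Hence $\zeta\ge c_{\mathcal B}w$ almost surely, and (20) gives

$$
\mathbb E[\zeta\mid z]\ge c_{\mathcal B}\,\pi_{\mathcal B}(z).
$$

Taking the supremum over boxes, by (18) and (19), completes the proof. ∎

## VI. Conclusions

We have determined the limit of the largest entanglement eigenvalue in two disordered XXZ chains under a GOE perturbation of vanishing norm. Each conserved quantity, energy included, raises the Wishart edge at the band centre by a factor $\sqrt2$. Pooling eigenstates of different energies gives the law (8), which is neither Tracy–Widom nor GEV, although the entanglement spectrum remains rigid.

The perturbation is nonlocal, and the theorems hold for every $W>0$. They therefore describe enforced ergodicity and do not distinguish the localized phase. At $\delta=0$ we have only Theorem 3, which does not decide the case of an exactly central cut in the middle third. We expect (8) to hold there in the ergodic phase, but this remains a conjecture. It also remains open whether Tracy–Widom fluctuations survive on a finer scale, at fixed fields and energy, around a sample-dependent centre.
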